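\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Mr}{M}
\newcommand{\B}{\mathcal B}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
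\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fN}{\mathfrak N}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\bS}{\overline\Sigma}
\newcommand{\bV}{\overline V}

\title[Automorphisms of Nichols algebras]{The automorphism groups of Nichols algebras of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B$ be a Nichols algebra of diagonal type and finite Gelfand--Kirillov dimension in characteristic zero, such as the positive part of a quantum supergroup. In general $\B$ has nilpotent elements, and hence non-graded inner automorphisms. We prove three rigidity theorems in this setting. If an abelian group $\Gamma$ acts on the generators by independent characters, every automorphism of $\B\rtimes\Gamma$ is the product of an inner and a graded one. This covers the Borel parts of quantum supergroups. If the braiding is generic in its twist class and $\operatorname{GKdim}\B\geq3$, then $\Aut\B$ is the semidirect product of $\Inn\B$ and a torus. For one-parameter quantum supergroups whose even root system has no component of type $A_1$, every automorphism of $\B$ is graded up to conjugation in the quotient ring of $\B$ modulo its nilradical. The last two results extend the Andruskiewitsch--Dumas conjecture, proved by Yakimov, to algebras with zero divisors.
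\end{abstract}

\maketitle

\section{Introduction}

Quantized algebras tend to have far fewer automorphisms than the algebras they deform. Andruskiewitsch and Dumas \cite{AD1} proposed to study this phenomenon for Nichols algebras. They conjectured that the automorphisms of $U_q^+(\mathfrak g)$, with $\mathfrak g$ a simple Lie algebra of rank at least two, are generated by a torus and the diagram symmetries, and they asked which other Nichols algebras behave in the same way. Yakimov \cite{Y} proved the conjecture by means of a rigidity theorem for quantum tori. See \cite{GY,HRX,LLO} for later work on automorphisms and derivations, and \cite{F} for the quantum Borel algebra. All these algebras are domains that embed in quantum tori.

Many Nichols algebras of finite Gelfand--Kirillov dimension are not domains. A nilpotent element $a$ gives a unit $1+a$, so rigidity can only hold modulo inner automorphisms. A result of this kind was recently obtained for the super Jordan plane. Building on \cite{AD2}, de Araujo, Bagio, Baltazar, Santana and Vinciguerra \cite{ABBSV} proved that its automorphism group is the semidirect product of the inner automorphisms and an explicit subgroup. Their proof uses a model by $2\times2$ matrices; see also \cite{Lu}. Here we treat the Nichols algebras of diagonal type, in arbitrary rank. This class contains the positive parts of the quantized basic Lie superalgebras, for every choice of simple roots. It does not contain the super Jordan plane.

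Throughout, $\kk$ is an algebraically closed field of characteristic zero. Let $\bq=(q_{ij})\in(\kk^\times)^{\theta\times\theta}$, with all $q_{ii}\neq1$, and let $\chi$ be the bicharacter of $\Z^\theta$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$. Let $\B$ be the Nichols algebra of $\bq$, with generators $x_1,\dots,x_\theta$ of degree one. \emph{We assume that $d=\operatorname{GKdim}\B$ is finite.} By \cite{AG} this means that the root system $\Delta$ of $\B$ is finite, and such matrices were classified in \cite{H}. The set
\[
\Phi=\{\beta\in\Delta:\chi(\beta,\beta)\text{ is not a root of unity}\}
\]
is an ordinary root system with $d$ positive roots. The torus $\TT=\operatorname{Hom}(\Z^\theta,\kk^\times)$ acts on $\B$ by rescaling the generators.

Our first theorem needs no further hypothesis on $\bq$. Let $\Gamma$ be a finitely generated abelian group acting on $\B$ by $g\cdot x_i=\eta_i(g)x_i$. Grade $H=\B\rtimes\Gamma$ by placing $\Gamma$ in degree zero, and let $\Inn^+H$ be the group of conjugations by units in $1+H_{>0}$.

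\medskip
\noindent\textbf{Theorem A.} \emph{If the characters $\eta_1,\dots,\eta_\theta$ are $\Z$-linearly independent, then
\[
\Aut H=\Inn^+H\rtimes\Aut_{\gr}H .
\]
If moreover $\Gamma$ is torsion-free, every graded automorphism has the form $g\mapsto\lambda(g)\psi(g)$, $x_i\mapsto c_ix_{\pi(i)}g_i$, where $\lambda$ is a character and $\psi$ an automorphism of $\Gamma$, $\pi$ is a permutation, $c_i\in\kk^\times$ and $g_i\in\Gamma$.}
\medskip

For $\B$ itself the answer depends on $\bq$. Let $\DD\subseteq\kk^\times$ be the group generated by the labels $q_{ii}$ and $q_{ij}q_{ji}$ of the Dynkin diagram. We call $\bq$ \emph{non-resonant} if for every $0\neq\gamma\in\Z^\theta$ at least two roots $\beta\in\Phi_+$ satisfy $\chi(\beta,\gamma)\notin\DD$. We call $\bq$ \emph{generic} if the $q_{ij}$ with $i<j$ are multiplicatively independent modulo $\DD$. Among the matrices with a given diagram, the generic ones form the nonempty complement of countably many hypersurfaces.

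\medskip
\noindent\textbf{Theorem B.} \emph{If $\bq$ is non-resonant, then $\Aut\B=\Inn\B\rtimes(\TT\rtimes\Pi)$, where $\Pi$ is the finite group of automorphisms that permute the generators. If $\bq$ is generic and $d\geq3$, then}
\[
\Aut\B=\Inn\B\rtimes\TT .
\]

We call $\bq$ \emph{symmetric} if every $q_{ij}/q_{ji}$ is a root of unity, as happens for the one-parameter quantum supergroups. Here the conclusion of Theorem~B can fail, see Example~\ref{ex:outer}. The following form of rigidity survives. Let $\fN$ be the nilradical of $\B$.

\medskip
\noindent\textbf{Theorem C.} \emph{Suppose that $\bq$ is symmetric and that $\Phi$ has no component of type $A_1$. Then every $\varphi\in\Aut\B$ is a product $\varphi_1\varphi_0$, where $\varphi_0$ is graded and $\varphi_1$ acts on $\B/\fN$ as conjugation by a unit of the classical quotient ring $Q(\B/\fN)$. There is a constant $C$ with $\deg\varphi(b)\leq\deg b+C$ for all $b\in\B$. If $\B$ is a domain, then $\varphi$ is graded.}
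\medskip

The last assertion gives a new proof, in characteristic zero, of the main part of Yakimov's theorem. We do not decide when the unit in Theorem~C can be chosen in $\B/\fN$, and we do not treat symmetric braidings with a component of type $A_1$.

The three proofs share one argument. We first localize $\B$ so that, modulo a nilpotent ideal, it becomes a product of matrix algebras over quantum tori. A unipotent automorphism conjugates the Euler derivation into a locally finite derivation, which we regard as a connection on a free module over a quantum torus. We show that this connection has a regular singularity at infinity. As in Fuchs' classical theorem, its formal solution is then a polynomial, and this polynomial is the conjugating unit. The localization adapts Cauchon's deletion of derivations \cite{C}. The use of cyclic vectors comes from the theory of differential equations \cite[Ch.~II, \S1]{De}. The local nilpotence of the leading term of a locally finite derivation is a standard tool of affine geometry \cite{Fr}.

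Section~2 collects the facts on Nichols algebras that we need. Section~3 constructs the matrix model, and Section~4 studies the connection. In Section~5 we prove the theorems and apply them to quantum supergroups.

\subsection*{Notations and Conventions}
The $\Z^\theta$-degree of an element is called its \emph{weight}. Its \emph{degree} is the height $\hgt$ of its weight, and $\deg b$ is the largest degree occurring in $b$. The Euler derivation $E$ multiplies a homogeneous element by its degree. We write $\sigma_t$ for the automorphism given by $t\in\TT$, and $\be_i$ for standard basis vectors. A real vector, or linear form, is \emph{irrational} if its entries are linearly independent over $\Q$. For a unit $u$ and a derivation $\delta$,
\begin{equation}\label{eq:conj}
\Ad_u\,\delta\,\Ad_u^{-1}=\delta-\ad\bigl(\delta(u)u^{-1}\bigr).
\end{equation}

\section{Nichols algebras of diagonal type}

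\subsection{PBW bases and leading monomials}
We use the following facts from \cite[Sections 2 and 4]{HY}. A reduced expression of a longest element of the Weyl groupoid orders the positive roots as $\beta_1,\dots,\beta_n$ and gives elements $y_j\in\B$ of weight $\beta_j$. Put $q_j=\chi(\beta_j,\beta_j)$. Then $q_j\neq1$, because all $q_{ii}\neq1$. Let $N_j\leq\infty$ be the order of $q_j$.
\begin{enumerate}[\rm (P1)]
\item The monomials $y^m=y_1^{m_1}\cdots y_n^{m_n}$ with $0\leq m_j<N_j$ form a basis of $\B$, and $y_j^{N_j}=0$ when $N_j<\infty$.
\item For $i<j$, the element $y_iy_j-\chi(\beta_i,\beta_j)y_jy_i$ lies in the subalgebra generated by $y_{i+1},\dots,y_{j-1}$.
\item For each $j$, some linear form is positive on $-\beta_1,\dots,-\beta_j,\beta_{j+1},\dots,\beta_n$.
\end{enumerate}
Let $I=\{j:N_j=\infty\}$. Then $|I|=d$ and $\Phi_+=\{\beta_j:j\in I\}$. We identify $\Z^d$ with $\Z^I\subseteq\Z^n$.

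Let $\Omega$ be the set of $\omega\in\R^n$ such that $\omega(m)<\omega_i+\omega_j$ whenever $y^m$ occurs in the commutator in (P2). This set is open, and it contains $(\hgt\beta_j+\epsilon^j)_j$ for all small $\epsilon>0$. For irrational $\omega\in\Omega$ and $b\in\B$, let $|b|_\omega$ be the largest value of $\omega(m)$ among the monomials $y^m$ of $b$. The monomial that attains it is the \emph{leading monomial} of $b$. By (P1) and (P2), $|\cdot|_\omega$ is an algebra filtration. Its associated graded algebra $G$ has generators $Y_j$ and relations
\[
Y_iY_j=\chi(\beta_i,\beta_j)Y_jY_i\quad(i<j),\qquad Y_j^{N_j}=0\quad(j\notin I).
\]
For $\mu\in\Z^n$ put $\wt\mu=\sum\mu_j\beta_j$ and
\[
c_i(\mu)=\prod_{j>i}\chi(\beta_i,\beta_j)^{\mu_j}\prod_{j<i}\chi(\beta_j,\beta_i)^{-\mu_j},
\]
so that $Y_iY^\mu=c_i(\mu)Y^\mu Y_i$. The group $\DD$ contains every $\chi(\alpha,\alpha)$ and every $\chi(\alpha,\beta)\chi(\beta,\alpha)$. Hence
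\begin{equation}\label{eq:modD}
c_i(\mu)\equiv\chi(\beta_i,\wt\mu)\pmod{\DD}.
\end{equation}
Let $\cZ=\{\nu\in\Z^I:c_i(\nu)=1\text{ for all }i\in I\}$.

\begin{lemma}\label{lem:inj}
The map $\wt$ is injective on $\cZ$.
\end{lemma}

\begin{proof}
Let $0\neq\nu\in\Z^I$ have weight zero, and let $i$ be the largest index with $\nu_i\neq0$. Then $c_i(\nu)=\chi(-\nu_i\beta_i,\beta_i)^{-1}=q_i^{\nu_i}\neq1$.
\end{proof}

\subsection{The root system \texorpdfstring{$\Phi$}{Phi}}
Every $\beta\in\Phi$ is a simple root at some object of the Weyl groupoid. Since $\chi(\beta,\beta)$ has infinite order, the definition of the Cartan integers at that object gives an integral linear form $\beta^\vee$ with
\begin{equation}\label{eq:coroot}
\chi(\beta,\gamma)\chi(\gamma,\beta)=\chi(\beta,\beta)^{\langle\gamma,\beta^\vee\rangle},\qquad\gamma\in\Z^\theta .
\end{equation}
The corresponding reflection is $s_\beta(\gamma)=\gamma-\langle\gamma,\beta^\vee\rangle\beta$. By \eqref{eq:coroot} it preserves the function $\gamma\mapsto\chi(\gamma,\gamma)$. Hence it preserves the Dynkin diagram, and so also $\Delta$ and $\Phi$. Thus $\Phi$ is a reduced root system in its span.

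The next computation is classical for $U_q^+(\mathfrak g)$; compare \cite{DP}.

\begin{lemma}\label{lem:negative}
If $\bq$ is symmetric and $\Phi$ has no component of type $A_1$, then no element of $\cZ$ has exactly one negative coordinate.
\end{lemma}

\begin{proof}
List $\Phi_+$ in the induced order as $\gamma_1,\dots,\gamma_d$, and number the coordinates of $\nu\in\cZ$ accordingly. By (P3), changing the signs of the $\gamma_l$ one at a time gives a sequence of positive systems of $\Phi$. So there is a reduced expression $w_0=s_{p_1}\cdots s_{p_d}$ with $\gamma_l=w_{l-1}(\pi_{p_l})$. Here the $\pi_p$ are the simple roots of $\Phi$, and $w_l=s_{p_1}\cdots s_{p_l}$ for $l\geq 1$, while $w_{l-1}$ is read as the identity for $l=1$. Put
\[
2\lambda_l=\sum_{j>l}\nu_j\gamma_j-\sum_{j\leq l}\nu_j\gamma_j .
\]
By symmetry and \eqref{eq:coroot}, the equations defining $\cZ$ imply $\langle\lambda_{l-1}+\lambda_l,\gamma_l^\vee\rangle=0$. Also $\lambda_{l-1}-\lambda_l=\nu_l\gamma_l$. Hence $\nu_l=\langle\lambda_{l-1},\gamma_l^\vee\rangle$ and $\lambda_l=s_{\gamma_l}\lambda_{l-1}=w_l\lambda_0$. It follows that
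\[
\nu_l=\langle\lambda_0,\pi_{p_l}^\vee\rangle,\qquad w_0\lambda_0=\lambda_d=-\lambda_0 .
\]
Suppose that $\nu_l$ is the only negative coordinate, and let $p=p_l$. Then $s_p$ occurs only once in the expression, and $w_0\pi_p=-\pi_p$. Write $w_0=us_pv$, where $u$ and $v$ fix the fundamental weight $\varpi_p$. From $w_0\varpi_p=-\varpi_p$ we get $s_p\varpi_p=-\varpi_p$, that is, $\pi_p=2\varpi_p$. So $\pi_p$ spans a component of type $A_1$.
\end{proof}

\subsection{Skew derivations and the augmentation ideal}
A $\sigma_t$-derivation is a linear map with $\delta(ab)=\delta(a)b+\sigma_t(a)\delta(b)$. It is inner if it equals $\delta_z\colon b\mapsto zb-\sigma_t(b)z$ for some $z$.

\begin{lemma}\label{lem:inner}
Let $\delta$ be a $\sigma_t$-derivation of $\B$ of weight $\gamma$. If $t(\beta)\chi(\beta,\gamma)\notin\DD$ for two roots $\beta\in\Phi_+$, then $\delta=\delta_z$ with $z$ of weight $\gamma$.
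\end{lemma}

\begin{proof}
Assume $\delta\neq0$ and fix an irrational $\omega\in\Omega$. Let $\mu$ maximize $\omega$ among the vectors $m-\be_j$ such that $y^m$ occurs in $\delta(y_j)$. Then $\wt\mu=\gamma$, and $\delta$ induces a nonzero $\sigma_t$-derivation $\bar\delta$ of $G$ of $\Z^n$-degree $\mu$.

Let $\beta_i$ be one of the two roots. By \eqref{eq:modD}, $\kappa=t(\beta_i)c_i(\mu)\neq1$. In $G[Y_i^{-1}]$ put $z=(1-\kappa)^{-1}\bar\delta(Y_i)Y_i^{-1}$. Then $\delta'=\bar\delta-\delta_z$ kills $Y_i$. Applying $\delta'$ to the relation between $Y_i$ and $Y_j$ gives $(\kappa-1)\delta'(Y_j)Y_i=0$, so $\delta'=0$. Thus $z$ is a nonzero element of degree $\mu$, and $0\leq\mu_j<N_j$ for all $j\neq i$. The second root shows that $\mu_i\geq0$ as well.

Hence $y^\mu$ is a PBW monomial, and subtracting a multiple of $\delta_{y^\mu}$ from $\delta$ lowers $\omega(\mu)$. Only finitely many $\mu$ can occur in weight $\gamma$, so the process stops.
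\end{proof}

\begin{lemma}\label{lem:aug}
Suppose that $\bq$ is non-resonant, or that $\Phi$ has no component of type $A_1$. Then every automorphism $\varphi$ of $\B$ preserves $\B_{>0}$.
\end{lemma}

\begin{proof}
We begin as in \cite{BZ}. The ideal $\mathfrak m=\varphi(\B_{>0})$ is generated by elements $x_j-c_j$ with $c_j\in\kk$. The space $\B_{<l}$ maps onto $\B/\mathfrak m^l$ and has the same dimension, so $\B_{<l}\cap\mathfrak m^l=0$. Let $f$ be a defining relation of a single weight, of degree $l$. Then $f(x-c)=f(x-c)-f(x)$ lies in this intersection, so it vanishes. Its components of degree $l-1$ give $c_i\,\partial f/\partial x_i=0$ in $\B$ for each $i$. Therefore, if $c_i\neq0$, the derivation $\partial/\partial x_i$ of the free algebra descends to $\B$. We show that this is impossible.

This derivation has weight $-\alpha_i$, so it is not inner. In the non-resonant case this contradicts Lemma~\ref{lem:inner}.

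In the other case, $x_i$ cannot be nilpotent, so $\alpha_i\in\Phi$. As $\alpha_i$ does not span a component, $m=-\langle\alpha_j,\alpha_i^\vee\rangle\geq1$ for some $j$. Let $L$ and $R$ denote left and right multiplication by $x_i$. The Serre relation reads $F(L,R)x_j=0$, where $F=\prod_{l=0}^m(L-q_{ii}^lq_{ij}R)$. There are no relations of weight $m\alpha_i+\alpha_j$. Applying $\partial/\partial x_i$ thus gives $(\partial_L+\partial_R)F=0$, so $F=(L-R)^{m+1}$. This contradicts $q_{ii}\neq1$.
\end{proof}

\section{A matrix model}

In this section and the next we assume $d\geq1$. Put $M=\prod_{j\notin I}N_j$.

\subsection{Localization}

\begin{proposition}\label{prop:loc}
There are an Ore set $S$ of regular weight vectors of $\B$, and units $X_i$ of weight $\beta_i$ $(i\in I)$ in $\tB=\B S^{-1}$, with the following properties.
\begin{enumerate}[\rm (a)]
\item $X_iX_j=\chi(\beta_i,\beta_j)X_jX_i$ for $i<j$, and the monomials $X^\nu$, $\nu\in\Z^I$, form a basis of a quantum torus $T\subseteq\tB$.
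\item Each element of $S$ is a scalar multiple of some $X^\nu$, and then its leading monomial is $y^\nu$ for every irrational $\omega\in\Omega$. Each $X_i$ is a quotient of two elements of $S$.
\item $\tB$ has a chain of weight-graded $T$-subbimodules with $M$ factors. Each factor is freely generated, on either side, by a weight vector that commutes with the $X_i$ up to scalars.
\item The projection $\varepsilon$ of $\tB$ onto the top factor kills no nonzero left ideal.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove this for the subalgebras $\B^{(j)}=\kk\langle y_1,\dots,y_j\rangle$ by induction on $j$, starting with $S=\kk^\times$. Write $y=y_j$ and $A=\B^{(j-1)}$, and let $\widetilde A=AS^{-1}$ be the localization already constructed. By (P2),
\[
ya=\sigma(a)y+\delta(a)\quad(a\in A),\qquad\sigma(a)=\chi(\wt a,\beta_j)^{-1}a,
\]
where $\delta$ is a $\sigma$-derivation of $A$ of weight $\beta_j$. Thus $\sigma\delta=q_j^{-1}\delta\sigma$, and the elements on which $\delta$ is nilpotent form a subalgebra. By (P2) and descending induction on $i$, this subalgebra contains each $y_i$ with $i<j$. So $\delta$ is locally nilpotent.

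\emph{Case $N=N_j<\infty$.} Here $\B^{(j)}=A[y;\sigma,\delta]/(y^N)$. As $\sigma(S)=S$, the set $S$ remains an Ore set \cite[\S1]{G}, and the localization is $\bigoplus_{l<N}\widetilde Ay^l$. Filter it by the degree in $y$. In the $l$th factor we have $y^la=\sigma^l(a)y^l$, and refining the filtration gives (c). If $b=\sum_{l\leq m}a_ly^l$ with $a_m\neq0$, then the coefficient of $y^{N-1}$ in $y^{N-1-m}b$ is $\sigma^{N-1-m}(a_m)\neq0$. This gives (d).

\emph{Case $N_j=\infty$.} We recall Cauchon's argument \cite{C}. The powers of $y$ form an Ore set in $\B^{(j)}=A[y;\sigma,\delta]$, since $\delta$ is locally nilpotent. Let $a\in A$ be a weight vector with $\sigma(a)=\lambda a$. On the span of the elements $\delta^l(a)y^{-l}$, the operator $\Ad_y$ is triangular with distinct eigenvalues $\lambda q_j^{-l}$. So it has a $\lambda$-eigenvector
\[
\Psi(a)=a+\sum_{l\geq1}\kappa_l\,\delta^l(a)y^{-l},\qquad\kappa_l\in\kk,
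\]
with coefficients $\kappa_l$ not depending on the choice of $a$ of the given weight. The difference $\Psi(a)\Psi(b)-\Psi(ab)$ involves only negative powers of $y$. If it were nonzero, its highest term $a'y^{-l}$ would show that its eigenvalue is $q_j^{-l}$ times that of $\Psi(ab)$. The two eigenvalues are equal, so $\Psi$ is multiplicative. Induction on the order of nilpotence of $\delta$ at $a$ shows that $a$ lies in the algebra generated by $\Psi(A)$ and $y^{\pm1}$. Therefore
\[
\B^{(j)}[y^{-1}]=\Psi(A)[y^{\pm1};\sigma]\subseteq\widetilde A[y^{\pm1};\sigma],
\]
where $A$ is identified with $\Psi(A)$.

Put $X_j=y$, and take as the new set $S$ the elements $\Psi(s)y^m$ that lie in $\B^{(j)}$, with $s\in S$ and $m\geq0$. For a given $s$, all large $m$ qualify. So $\widetilde A[y^{\pm1};\sigma]$ is the Ore localization of $\B^{(j)}$ at this set. Since $|\delta(a)|_\omega<|a|_\omega+\omega_j$, the elements $\Psi(s)y^m$ and $sy^m$ have the same leading monomial. This gives (b). The other properties pass to the skew Laurent extension coefficientwise.
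\end{proof}

\subsection{Exponents and matrix algebras}
Let $H=\B\rtimes\Gamma$ as in the introduction, with arbitrary characters $\eta_i$. The case $\Gamma=1$ is allowed. Put $\widetilde H=\tB\rtimes\Gamma=HS^{-1}$ and $e=d+\operatorname{rank}\Gamma$. Choose a basis of a free abelian subgroup of finite index in $\Gamma$. For $\nu\in\Z^e$, let $X^\nu$ be the corresponding monomial in the $X_i$ and this basis. Its degree is given by a linear form $\hgt$ on $\Q^e$.

\begin{lemma}\label{lem:grading}
The algebra $\widetilde H$ has a $\Q^e$-grading with finite-dimensional components, supported on finitely many cosets of $\Z^e$. The $\nu$-component consists of elements of degree $\hgt\nu$, and it contains $X^\nu$ when $\nu\in\Z^e$.
\end{lemma}

\begin{proof}
The automorphisms $\Ad_{X_i}$ of $\tB$ commute and preserve weights. They are locally finite by Proposition~\ref{prop:loc}(c). The weights and the joint generalized eigenspaces thus give a $\TT$-stable algebra grading of $\tB$ by $\Z^\theta\times(\kk^\times)^I$. The monomial $X^\nu$ has degree $(\wt\nu,(c_i(\nu))_i)$, and by Lemma~\ref{lem:inj} this embeds $\Z^d$ in the grading group $\mathcal G$. As $\tB$ is a graded free $T$-module of rank $M$, its components are finite-dimensional and its support lies in finitely many cosets of $\Z^d$.

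Since $\hgt\neq0$ on $\Q^d$, there is a linear retraction $\mathcal G\otimes\Q\to\Q^d$ that preserves $\hgt$. It is injective on each coset of $\Z^d$, so the induced $\Q^d$-grading has the required properties. Finally, $\Gamma$ acts through $\TT$, and we grade $\widetilde H$ by $\Q^d\times(\Gamma\otimes\Q)$.
\end{proof}

We call this grading the grading by \emph{exponents}. The algebra $\widetilde H$ is a finite module over a graded division ring, so it is graded artinian. We apply the graded Wedderburn theory \cite[Chapter 2]{NV}. The graded radical $J$ is nilpotent, and $\widetilde H/J$ is a finite product of graded simple algebras
\[
\Sigma=\End_{T'}(V)\simeq\Mr_r(T').
\]
Here $T'$ is a graded division algebra and $V$ is a graded free right $T'$-module. The nonzero components of $T'$ are one-dimensional, because $\kk$ is algebraically closed. So $T'$ is a quantum torus, with a basis $Z^\nu$ indexed by a lattice $\Lambda\subseteq\Q^e$ of rank $e$.

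Each $\Sigma$ is prime, and it is an Ore localization of the image $R$ of $H$ in it. The kernels of the maps $H\to\Sigma$ are therefore the minimal primes of $H$, and $J\cap H$ is its nilradical. We again denote this nilradical by $\fN$.

\begin{corollary}
The ring $Q(\B/\fN)$ is a finite product of matrix algebras over the skew fields of fractions of quantum tori of rank $d$. Every nilpotent $b\in\B$ satisfies $b^M=0$.
\end{corollary}

\begin{proof}
The first assertion was just proved. For the second, $\B$ acts faithfully on $\tB\otimes_T\Frac T$, which has dimension $M$ over $\Frac T$.
\end{proof}

For the analogous statements about the super Jordan plane, see \cite{Lu,ABBSV}. From now on we fix one factor $\Sigma$, together with $R$, $T'$ and $V$.

\begin{lemma}\label{lem:model}
\begin{enumerate}[\rm (i)]
\item For every finite $F\subseteq\Q^e$ there is $\nu\in\Lambda$ with $\Sigma_{F+\nu}\subseteq R$.
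\item If $Z^\mu$ is central in $T'$, then some positive multiple $\nu$ of $\mu$ lies in $\Z^e$ and $X^\nu$ commutes with all monomials $X^{\nu'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space $\Sigma_F$ is finite-dimensional, so $\Sigma_FX^\nu\subseteq R$ for some monomial $X^\nu\in S$. Replace $\nu$ by a multiple that lies in $\Lambda$.

(ii) Choose $m>0$ with $m\mu\in\Z^e$. Conjugation by $X^{\nu'}$ multiplies the unit $X^{m\mu}(Z^\mu)^{-m}$ of the finite-dimensional algebra $\Sigma_0$ by a scalar. It also preserves the spectrum of this unit, so the scalar is a root of unity. Now enlarge $m$.
\end{proof}

\subsection{Comparison of leading terms}
For a real linear form $\omega$ on $\Q^e$, let $\|b\|_\omega$ be the largest value of $\omega$ on the exponents occurring in $b$. We use this for elements of $\widetilde H$, $\Sigma$, $T'$ and $V$. When $\Gamma=1$, a vector $\omega\in\R^n$ gives such a form by restriction to $\Q^I$. The constants in $O(1)$ may depend on the forms, but not on the elements.

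\begin{lemma}\label{lem:monotone}
Let $\Gamma=1$, and let $\omega,\omega'\in\Omega$ be irrational.
\begin{enumerate}[\rm (i)]
\item If $\omega'\leq\omega$ coordinatewise, then $\|b\|_{\omega'}\leq\|b\|_\omega+O(1)$ for $b\in R$.
\item For $i\in I$, the image of $y_i^k$ in $R$ satisfies $\|y_i^k\|_\omega=k\omega_i+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\|b\|_\omega=|b|_\omega+O(1)$ on $\B$. Consider the $M$ monomials $y^m$ with $m$ supported outside $I$. For $t_m$ in the span of $S$, Proposition~\ref{prop:loc}(b) gives
\[
\Bigl|\sum_m y^mt_m\Bigr|_\omega=\max_m\bigl(\omega(m)+\|t_m\|_\omega\bigr).
\]
So these monomials form a basis of $\tB\otimes_T\Frac T$. Also $|bt|_\omega=|b|_\omega+\|t\|_\omega$ for $t$ in the span of $S$. Clearing denominators, we see that the displayed formula computes $|b|_\omega$ from the coordinates of any $b\in\B$. A formula of the same kind, for a homogeneous $T$-basis of $\tB$, computes $\|b\|_\omega$. The two differ by a bounded amount, as one sees from the change of basis.

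Let $P$ be the kernel of $\tB\to\Sigma$. It is a free left $T$-module of rank less than $M$. As $p$ runs over a basis of $P$, the equations $\varepsilon(ps)=0$ are fewer than $M$ right $T$-linear conditions on $s\in\tB$. So they have a solution $s\neq0$, and $Ps=0$ by Proposition~\ref{prop:loc}(d). Thus the right annihilator of $P$ is a nonzero graded left $\Sigma$-module. It is faithful, since $\Sigma$ is graded simple. As $\Sigma$ is graded artinian, finitely many homogeneous elements $s_l$ of this module have no common annihilator. After right multiplication by an element of $S$, they lie in $\B$. For $b\in\B$ with image $\bar b\in R$ we obtain
\[
\|\bar b\|_\omega=\max_l\bigl(\|bs_l\|_\omega-\|s_l\|_\omega\bigr)=\max_l|bs_l|_\omega+O(1).
\]
The last maximum is nondecreasing in $\omega$, which proves (i). Since $Y_i$ is regular in $G$, we have $|y_i^ks_l|_\omega=k\omega_i+|s_l|_\omega$, which proves (ii).
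\end{proof}

\section{Locally finite derivations}

Fix a homogeneous basis $v_1,\dots,v_r$ of $V$. For $b\in\Sigma$, let $\tau(b)$ be the projection of the trace of $b$ onto the span of the central monomials of $T'$. Then $\tau(bb')=\tau(b'b)$. Write $\Sigma_{>0}$ for the part of positive degree. This section is devoted to the following result.

\begin{proposition}\label{prop:key}
Let $D$ be a locally finite derivation of $R$ such that $D-E$ strictly raises degrees. Assume one of the following.
\begin{enumerate}[\rm (i)]
\item No central monomial of $T'$ has positive degree.
\item $\Gamma=1$, and no element of $\cZ$ has exactly one negative coordinate.
\end{enumerate}
Then $D=E+\ad a$ for some $a\in\Sigma_{>0}$ with $\tau(a)=0$. For any such $a$, let $u=1+(\text{terms of positive degree})$ be the formal series with $E(u)=-au$. Then $u$ and $u^{-1}$ are finite sums, so $u\in\Sigma^\times$.
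\end{proposition}

\subsection{The connection}
The derivation $D$ extends to $\Sigma$. Every derivation of $\Mr_r(T')$ is the sum of an inner derivation and a derivation of $T'$ applied entrywise. A derivation of $T'$ of exponent $\mu$ is inner if $Z^\mu$ is not central, by \eqref{eq:conj}. Otherwise it has the form
\[
Z^\mu h\colon Z^\nu\longmapsto h(\nu)Z^\mu Z^\nu
\]
for a $\Q$-linear map $h\colon\Q^e\to\kk$; compare \cite{OP}. Hence
\[
D=E+\ad a+\partial_+,\qquad\partial_+=\sum_\mu Z^\mu h_\mu ,
\]
where $a\in\Sigma_{>0}$ and the finite sum runs over central monomials of positive degree. Subtracting a central element from $a$, we may assume $\tau(a)=0$.

Let $\partial=E+\partial_+$ on $T'$. Define $\nabla=E+a+\partial_+$ on $V$, with $\partial_+$ acting on coordinates. Then
\[
\nabla(vf)=\nabla(v)f+v\,\partial f,\qquad[\nabla,b]=D(b)\qquad(v\in V,\ f\in T',\ b\in\Sigma).
\]
The matrix $B$ of $\nabla$ in the basis $(v_i)$ is the sum of $a$ and a constant diagonal matrix. So $\tau(B)\in\kk$.

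Fix an irrational form $\omega$ on $\Q^e$. Let $s_\partial$ be the largest of $0$ and the numbers $\omega(\mu)$ with $h_\mu\neq0$. The function $\|\cdot\|_\omega$ extends to $K=\Frac T'$, and $\|\partial f\|_\omega\leq\|f\|_\omega+s_\partial$. Using geometric series, we expand each $f\in K$ as a series in the $Z^\nu$ with finitely many terms above any given value of $\omega$. The support of this series is bounded above for every form sufficiently close to $\omega$. The trace $\tau$ extends to $\Mr_r(K)$ termwise.

A basis $(w_i)$ of $V_K=V\otimes_{T'}K$, together with vectors $\epsilon_i\in\Q^e$, defines a filtration
\[
\Bigl\|\sum w_if_i\Bigr\|'=\max_i\bigl(\omega(\epsilon_i)+\|f_i\|_\omega\bigr).
\]
It differs from $\|\cdot\|_\omega$ by a bounded amount, and so do the induced filtrations on $\Sigma$. The associated graded space $\bV$ is a $\Q^e$-graded free $T'$-module. Put $\bS=\End_{T'}(\bV)$, and let $\gr R\subseteq\bS$ be the span of the symbols of the elements of $R$.

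\begin{lemma}\label{lem:basis}
One can choose $(w_i)$, $(\epsilon_i)$ and $\mu\in\Q^e$ so that $s=\omega(\mu)\geq s_\partial$, and $\|\nabla v\|'\leq\|v\|'+s$ for all $v$, and the following holds. If $s>s_\partial$, then the induced operator $\overline\nabla$ of exponent $\mu$ on $\bV$ is $T'$-linear and not nilpotent.
\end{lemma}

\begin{proof}
Choose a flag of $\nabla$-stable subspaces of $V_K$ with cyclic quotients. Each step adds a block of basis vectors $w,\nabla w,\dots,\nabla^{m-1}w$, and $\nabla^mw\equiv\sum_{j<m}(\nabla^jw)f_j$ modulo the previous step. Let $s$ be the maximum of $s_\partial$ and of the numbers $\|f_j\|_\omega/(m-j)$ from all the blocks. It has the form $\omega(\mu)$ with $\mu\in\Q^e$.

Give $\nabla^jw$ the exponent $\epsilon+j\mu$. Here $\epsilon$ is chosen block by block, with $\omega(\epsilon)$ so large that the earlier blocks do not contribute to the symbol of $\nabla^mw$. The inequality follows. If $s>s_\partial$, then $\partial$ does not contribute to the symbol either. So $\overline\nabla$ is a direct sum of companion matrices, and one of them has a nonzero last column.
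\end{proof}

Fix such data, and let $g\in\operatorname{GL}_r(K)$ be the matrix of the change of basis. Put $\overline D=[\overline\nabla,-]$, a derivation of $\bS$ of exponent $\mu$. If $b\in R$ has symbol $\bar b$ and $\overline D{}^k(\bar b)\neq0$, then $\overline D{}^k(\bar b)$ is the symbol of $D^k(b)$, and $\|D^kb\|'=\|b\|'+ks$. Since $D$ is locally finite, we conclude:
\begin{equation}\label{eq:LN}
\text{if $s>0$, then $\overline D$ preserves $\gr R$ and is locally nilpotent on it.}
\end{equation}

\begin{lemma}\label{lem:deep}
For every finite $F\subseteq\Q^e$ there is $\nu\in\Lambda$ with $\bS_{F+\nu}\subseteq\gr R$.
\end{lemma}

\begin{proof}
The space $\bS_{F+\nu}$ is spanned by the symbols of matrices $Z^{\kappa+\nu}e_{ij}$ in the basis $(w_i)$, where $\kappa$ runs over a finite set independent of $\nu$. In the basis $(v_i)$ these matrices become $gZ^{\kappa+\nu}e_{ij}g^{-1}$. Their entries are series supported in $\nu+U$, where $U$ is independent of $\nu$ and has finitely many elements above any value of $\omega$. Discard the terms on which $\omega$ is less than $\omega(\nu)-C$. For a large $C$, independent of $\nu$, this does not change the symbols. The truncated matrices lie in $\Sigma_{F'+\nu}$ for a finite set $F'$ independent of $\nu$. Now apply Lemma~\ref{lem:model}(i).
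\end{proof}

\subsection{The slope at infinity}

\begin{lemma}\label{lem:slope}
We have $s=s_\partial$.
\end{lemma}

\begin{proof}
Suppose that $s>s_\partial$. Then $\bar a=\overline\nabla$ is a non-nilpotent element of $\bS_\mu$, and $\mu\neq0$. Let $m$ be the least positive integer with $m\mu\in\Lambda$. The algebra $\bS$ acts on $\bV/\bV(Z^{m\mu}-1)$. For $\epsilon\in\Q^e$, let $W_\epsilon$ be the image there of $\bigoplus_{j\in\Z}\bV_{\epsilon+j\mu}$. Then
\[
W_\epsilon\simeq\bV_\epsilon\oplus\bV_{\epsilon+\mu}\oplus\dots\oplus\bV_{\epsilon+(m-1)\mu}
\]
is finite-dimensional, and $\bar a$ permutes the summands cyclically. So the spectrum of $\bar a$ on $W_\epsilon$ is stable under multiplication by $m$th roots of unity.

By \eqref{eq:LN}, each element of $\gr R$ is killed by a power of $\ad\bar a$. It therefore preserves the generalized eigenspaces of $\bar a$. Let $W_\epsilon$ and $W_{\epsilon'}$ be nonzero. The exponents $\epsilon+j\mu$, $0\leq j<m$, are distinct modulo $\Lambda$. Moreover, every linear map between two components of $\bV$ extends to a homogeneous element of $\bS$ that vanishes on the other cosets of $\Lambda$. Hence Lemma~\ref{lem:deep} gives $\nu\in\Lambda$ such that all linear maps from $W_\epsilon$ or $W_{\epsilon'}$ to $W_{\epsilon'+\nu}$ are induced by $\gr R$. It follows that $\bar a$ has one and the same eigenvalue $\lambda$ on all the nonzero spaces $W_\epsilon$.

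We have $\lambda\neq0$, since $\bar a$ is not nilpotent. Hence $m=1$. Choose a homogeneous $v\neq0$ with $\bar av=\lambda vZ^\mu$. Each $vZ^\nu$ is again an eigenvector, so its eigenvalue is also $\lambda$. This forces $Z^\mu$ to be central. Rescale the basis of $\bV$ by monomials so that exponents congruent modulo $\Lambda$ become equal. Then $\bar a$ is $Z^\mu$ times a matrix over $\kk$ with the single eigenvalue $\lambda$. Thus $\tau(\bar a)=r\lambda Z^\mu\neq0$.

On the other hand, the matrix of $\nabla$ in the basis $(w_i)$ is $B'=g^{-1}Bg+g^{-1}\partial g$, and $\tau(\bar a)$ is the term of exponent $\mu$ in $\tau(B')$. The map $g\mapsto\tau(g^{-1}\partial g)$ is a homomorphism from $\operatorname{GL}_r(K)$ to an additive group. It vanishes on elementary matrices, and on diagonal matrices its values satisfy $\|\cdot\|_\omega\leq s_\partial$. These matrices generate $\operatorname{GL}_r(K)$, and $\tau(B)$ is a constant. So $\|\tau(B')\|_\omega\leq s_\partial<\omega(\mu)$, a contradiction.
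\end{proof}

\begin{lemma}\label{lem:outer}
We have $\partial_+=0$.
\end{lemma}

\begin{proof}
This is clear in case (i) of Proposition~\ref{prop:key}. Assume (ii), and suppose that $\partial_+\neq0$. Take an irrational $\omega\in\Omega$ so close to $(\hgt\beta_j)_j$ that $s_\partial>0$. By Lemma~\ref{lem:slope}, $\mu$ is the exponent of the leading term $Z^\mu h$ of $\partial_+$, where $h\neq0$ and $Z^\mu$ is central.

\emph{Step 1: exponents of symbols.} For $0\neq b\in R$, let $\nu(b)$ be the exponent of its symbol. Then $\omega(\nu(b))=\|b\|_\omega+O(1)$. Up to one of finitely many shifts, $\nu(b)$ occurs in an entry of $g^{-1}bg$. The supports of the entries of $g^{\pm1}$ are bounded above for all forms $\omega'$ near $\omega$. For such forms we get
\[
\omega'(\nu(b))\leq\|b\|_{\omega'}+O(1).
\]
We use the forms $\omega'=\omega\pm\zeta\be_l$, for $l\in I$ and a small $\zeta>0$, chosen irrational and in $\Omega$. With the minus sign, Lemma~\ref{lem:monotone}(i) gives $\omega'(\nu(b))\leq\omega(\nu(b))+O(1)$. Hence
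\begin{equation}\label{eq:orthant}
\text{the coordinates of $\nu(b)$ are bounded below, uniformly for $0\neq b\in R$.}
\end{equation}
With both signs, Lemma~\ref{lem:monotone}(ii) shows that $\nu(y_i^k)-k\be_i$ is bounded as $k$ varies, for each $i\in I$. So it takes finitely many values.

\emph{Step 2: eigenvalues.} Let $h$ act on $\bV$ and on $\bS$ by multiplying the $\nu$-component by $h(\nu)$. The Leibniz rule for $\overline\nabla$ shows that $\overline\nabla=Z^\mu(h+a_0)$ for some $a_0\in\bS_0$. Thus $\overline D=Z^\mu D_0$ with $D_0=h+\ad a_0$. The eigenvalues of $D_0$ on $\bS_\nu$ lie in $h(\nu)+\Xi$, for a fixed finite set $\Xi\subseteq\kk$. Moreover,
\[
\overline D{}^j=(Z^\mu)^j\prod_{l=0}^{j-1}\bigl(D_0+l\,h(\mu)\bigr).
\]
Fix $i\in I$, and let $z_k$ be the symbol of $y_i^k$. By \eqref{eq:LN} there is a largest $j_k\geq0$ with $\overline D{}^{j_k}(z_k)\neq0$. Then $-j_kh(\mu)$ is an eigenvalue of $D_0$ on the component of $z_k$. By Step~1,
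\[
k\,h(\be_i)+j_k\,h(\mu)\quad\text{takes finitely many values as $k$ varies.}
\]
If $h(\mu)=0$, this gives $h(\be_i)=0$ for every $i$, which is false. So $h(\mu)\neq0$, and $h_i=-h(\be_i)/h(\mu)$ is a nonnegative rational number, equal to $\lim_k j_k/k$.

\emph{Step 3.} The symbol of $D^{j_k}(y_i^k)$ has exponent $k\be_i+j_k\mu+O(1)$. Apply \eqref{eq:orthant}, divide by $k$, and let $k\to\infty$. We find that $\be_i+h_i\mu$ has nonnegative coordinates, for every $i\in I$. Since $\sum_ih_i\mu_i=-1$, there is an $i$ with $h_i>0$ and $\mu_i<0$. Then $\mu_l\geq0$ for all $l\neq i$. By Lemma~\ref{lem:model}(ii), a positive multiple of $\mu$ lies in $\cZ$. This contradicts (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Lemma~\ref{lem:outer} gives the first assertion. Now let $a$ be any element as in the statement, and put $\nabla=E+a$. For every irrational $\omega$ we have $s_\partial=0$, so $s=0$ by Lemma~\ref{lem:slope}. Hence, for $v\in V$, the sequence $\|\nabla^kv\|_\omega$ is bounded above for every such $\omega$. Applying this to finitely many forms that positively span the dual of $\R^e$, we see that only finitely many exponents occur in the vectors $\nabla^kv$. So $\nabla$ is locally finite on $V$.

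On the completion of $V$ with respect to the degree we have $\nabla u=uE$. Let $v\in V$, and let $f\neq0$ be a polynomial with $f(\nabla)v=0$. Then $f(E)u^{-1}v=0$, so $u^{-1}v$ has finitely many homogeneous components. Thus $u^{-1}V\subseteq V$. This subspace is $E$-stable, hence graded by the degree. Every homogeneous $v\in V$ is the lowest component of $u^{-1}v$, and so it belongs to $u^{-1}V$. Therefore $u^{-1}V=V$, and both $u$ and $u^{-1}$ lie in $\Sigma$. \qed

\section{The automorphism groups}

\subsection{Unipotent automorphisms}
An automorphism $\varphi$ of $H$ is \emph{unipotent} if $\varphi-\mathrm{id}$ strictly raises degrees. These automorphisms form a group $\Aut_1H$ containing $\Inn^+H$. An automorphism that preserves $H_{>0}$ preserves its powers $H_{\geq l}$, and so has an associated graded automorphism. Hence, if $H_{>0}$ is stable under all automorphisms,
\begin{equation}\label{eq:split}
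\Aut H=\Aut_1H\rtimes\Aut_{\gr}H .
\end{equation}

For $\varphi\in\Aut_1H$, the derivation $D=\varphi E\varphi^{-1}$ is locally finite, and $D-E$ strictly raises degrees. Suppose that $D=E+\ad a$, with $a$ of positive degree, and let $u=1+\cdots$ be the formal solution of $E(u)=-au$. By \eqref{eq:conj}, $D=\Ad_uE\Ad_u^{-1}$. So $\Ad_u^{-1}\varphi$ commutes with $E$. It is also unipotent, and therefore
\begin{equation}\label{eq:formal}
\varphi=\Ad_u .
\end{equation}

\begin{proposition}\label{prop:unip}
Suppose that every derivation of $H$ of positive degree is inner. If $d\geq1$, suppose also that every monomial $X^\nu$ which commutes with all the monomials $X^{\nu'}$ has degree zero. Then $\Aut_1H=\Inn^+H$.
\end{proposition}

\begin{proof}
Let $\varphi\in\Aut_1H$. By hypothesis $D=E+\ad a$ with $a\in H_{>0}$, so \eqref{eq:formal} holds with $u$ in the completion of $H$. If $d=0$, then $u$ is a finite sum and we are done.

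Let $d\geq1$. By Lemma~\ref{lem:model}(ii), each factor $\Sigma$ satisfies condition (i) of Proposition~\ref{prop:key}. In particular, $\tau$ vanishes on the image of $a$. So the images of $u$ and $u^{-1}$ in each $\Sigma$ are finite sums. That is, almost all homogeneous components of $u$ and $u^{-1}$ lie in $\fN$. A sufficiently long truncation $u_1\in1+H_{>0}$ of $u$ is then invertible modulo the nilpotent ideal $\fN$, and hence in $H$.

Put $u'=u_1^{-1}u$. All its components of positive degree lie in $\fN$. The element
\[
a'=-E(u')u'^{-1}=u_1^{-1}au_1+u_1^{-1}E(u_1)
\]
belongs to $H$, and thus to $\fN\cap H_{>0}$. Let $\Theta(b)=-E^{-1}(a'b)$, where $E^{-1}$ is taken on $H_{>0}$. Then $u'=1+\Theta(u')$, so $u'=\sum_{l\geq0}\Theta^l(1)$. Since $\Theta^l(1)\in\fN^l$, this sum is finite. Therefore $u'\in1+\fN$, and $u=u_1u'$ is a unit of $H$.
\end{proof}

\subsection{Proof of Theorem A}
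We have $[g,x_i]=(\eta_i(g)-1)x_ig$ and $\eta_i\neq1$, while $H/H_{>0}=\kk\Gamma$ is commutative. So $H_{>0}$ is the ideal generated by the commutators, and \eqref{eq:split} holds.

For $\gamma\in\Z^\theta$ put $\eta_\gamma=\prod_i\eta_i^{\gamma_i}$. This character has infinite order when $\gamma\neq0$. Let $\delta$ be a derivation of weight $\gamma\neq0$, and choose $g$ with $\eta_\gamma(g)\neq1$. Then $\Ad_g\delta\Ad_g^{-1}=\eta_\gamma(g)\delta$, so $\delta$ is inner by \eqref{eq:conj}. Next, a monomial $X^\nu$ that commutes with all monomials commutes with a subgroup of finite index in $\Gamma$. So it has weight zero. Proposition~\ref{prop:unip} now gives the decomposition.

Let $\Gamma$ be torsion-free, and let $\varphi$ be graded. The units of $\kk\Gamma$ are the scalar multiples of group elements, so $\varphi(g)=\lambda(g)\psi(g)$. The spaces $x_i\kk\Gamma$ are the isotypic components of $H_1$ under conjugation by $\Gamma$, so $\varphi$ permutes them. Each $\varphi(x_i)$ generates a free $\kk\Gamma$-module $x_{\pi(i)}\kk\Gamma$ of rank one. Hence $\varphi(x_i)=c_ix_{\pi(i)}g_i$. \qed

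\subsection{Proof of Theorem B}
Let $\bq$ be non-resonant, and take $\Gamma=1$. By Lemma~\ref{lem:aug}, \eqref{eq:split} holds. By Lemma~\ref{lem:inner} with $t=1$, every derivation of weight $\gamma\neq0$ is inner. By \eqref{eq:modD}, every element of $\cZ$ has weight zero. So Proposition~\ref{prop:unip} gives $\Aut_1\B=\Inn\B$.

The Lie algebra of the algebraic group $\Aut_{\gr}\B$ consists of derivations of degree zero. Those of weight $\gamma\neq0$ vanish, since they are inner and $\B_\gamma=0$. Hence $\TT$ is the identity component of $\Aut_{\gr}\B$. A graded automorphism therefore normalizes $\TT$ and permutes the lines $\kk x_i$. Thus $\Aut_{\gr}\B=\TT\rtimes\Pi$.

Now let $\bq$ be generic and $d\geq3$. The map $\alpha\wedge\beta\mapsto\chi(\alpha,\beta)\DD$ is an injective homomorphism $\bigwedge^2\Z^\theta\to\kk^\times/\DD$. At most one positive root is proportional to a given $\gamma\neq0$, so $\bq$ is non-resonant. It remains to show that $\Pi=1$.

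Let $\pi\in\Pi$, and suppose that $j=\pi(i)\neq i$. The Nichols algebra has a nonzero skew derivation of weight $-\alpha_i$, twisted by $\chi(-,\alpha_i)$ \cite[Section 3]{HY}. Its conjugate by $\pi$ has weight $-\alpha_j$ and is twisted by $\chi(\pi^{-1}(-),\alpha_i)$. It is not inner. So, by Lemma~\ref{lem:inner},
\[
\pi^{-1}(\beta)\wedge\alpha_i=\beta\wedge\alpha_j
\]
for all but at most one $\beta=\sum b_l\alpha_l\in\Phi_+$. Every term on the left involves $\alpha_i$, so $b_l=0$ for $l\neq i,j$. The coefficient of $\alpha_i\wedge\alpha_j$ is $b_i\geq0$ on the right and is $\leq0$ on the left. Hence $\beta=\alpha_j$. This gives $d\leq2$, a contradiction. \qed

\subsection{Proof of Theorem C}
The case $d=0$ is trivial, so let $d\geq1$. By Lemma~\ref{lem:aug} and \eqref{eq:split}, we may assume that $\varphi$ is unipotent.

In characteristic zero, derivations preserve minimal primes \cite[3.3.3]{Di}. In particular, minimal primes are graded. If $\mathfrak p$ is one of them, each homogeneous $b\in\mathfrak p$ is the lowest component of $\varphi(b)$, and so lies in the minimal prime $\varphi(\mathfrak p)$. Thus $\varphi(\mathfrak p)=\mathfrak p$, and both $\varphi$ and $D=\varphi E\varphi^{-1}$ act on each quotient $R$.

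By Lemma~\ref{lem:negative}, Proposition~\ref{prop:key}(ii) applies. The argument for \eqref{eq:formal} shows that $\varphi=\Ad_u$ on $R$, for a unit $u\in1+\Sigma_{>0}$ of $\Sigma$. Taking all the factors together, we obtain a unit of $\tB/J\subseteq Q(\B/\fN)$ that implements $\varphi$ on $\B/\fN$.

Lift it to a unit $\tilde u$ of $\tB$. The homomorphism $\Ad_{\tilde u}^{-1}\varphi\colon\B\to\tB$ sends $x_i$ to $x_i+z_i$ with $z_i\in J$. Let $J^c=0$. A word of length $l$ in the $x_i$ is sent to a sum of words of length $l$, each with fewer than $c$ letters $z_i$. Such a sum has degree at most $l+O(1)$. Conjugation by $\tilde u$ raises degrees by a bounded amount, and the bound on $\deg\varphi(b)$ follows.

Finally, if $\B$ is a domain, then $M=1$ and $\Sigma=T$. The units of $T$ are multiples of monomials, so $u=1$. \qed

\subsection{Quantum supergroups}
Let $\mathfrak g$ be a basic Lie superalgebra, with any system of simple roots $\alpha_i$ of parities $p(i)$. We take the invariant form to be integral on the roots, so the parameter of $D(2,1;\alpha)$ is rational. Suppose that $q$ is not a root of unity. Then $U_q^+(\mathfrak g)$ is the Nichols algebra of the symmetric matrix
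\[
q_{ij}=(-1)^{p(i)p(j)}q^{(\alpha_i,\alpha_j)} .
\]
Its roots are the roots of $\mathfrak g$ that are not twice a root \cite{AA}, and $\Phi$ consists of the non-isotropic ones:
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
\mathfrak g&\Phi&\mathfrak g&\Phi\\ \hline
\mathfrak{gl}(m|n)&A_{m-1}\times A_{n-1}&D(2,1;\alpha)&A_1\times A_1\times A_1\\
\mathfrak{osp}(2m+1|2n)&B_m\times B_n&F(4)&A_1\times B_3\\
\mathfrak{osp}(2m|2n)&D_m\times C_n&G(3)&A_1\times G_2
\end{array}
\]
Theorem~A applies to the Borel part $U_q(\mathfrak b^+)$ in every case. Theorem~B applies to the generic multiparameter versions of $U_q^+(\mathfrak g)$ whenever $|\Phi_+|\geq3$, which includes the three exceptional families. Theorem~C applies to $U_q^+(\mathfrak g)$ for $\mathfrak{gl}(m|n)$ with $m,n\neq2$, for $\mathfrak{osp}(2m+1|2n)$ with $m,n\neq1$, and for $\mathfrak{osp}(2m|2n)$ with $m\neq2$ and $n\neq1$.

The ring $\B/\fN$ need not be a domain. If two isotropic simple roots are adjacent, then $\B$ maps onto the prime algebra $\kk\langle x,y\rangle/(x^2,y^2)$, so matrices of size $r>1$ occur. Our final example shows that Theorem~C cannot be strengthened to the conclusion of Theorem~B.

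\begin{example}\label{ex:outer}
Let $\mathfrak g=\mathfrak{gl}(m|n)$ with $m\geq2$ and $n\geq1$, and take the simple system whose only odd root is $\alpha_m$. Choose the order of the roots so that the even ones come first. Let $z$ be the ordered product of the $mn$ odd root vectors, and let $\gamma$ be its weight.

The coefficient of $\alpha_m$ in a weight of $\B$ is at most $mn$. Hence $z^2=x_mz=zx_m=0$. By (P1), $\B_\gamma=\kk z$, and for $i\neq m$ the space $\B_{\gamma+\alpha_i}$ is spanned by $x_iz\neq0$. Passing to $G$, we get $x_iz=q^{(\alpha_i,\gamma)}zx_i=zx_i$. So $z$ is central.

Let $h$ be the derivation with $h(x_j)=\delta_{1j}x_j$. Then $\varphi=\mathrm{id}+zh$ is a unipotent automorphism, and
\[
\varphi E\varphi^{-1}=E-(\hgt\gamma)\,zh .
\]
If $\varphi$ were the product of an inner and a graded automorphism, it would be inner. By \eqref{eq:conj} we would then have $zh=\ad a$ with $a\in\B_\gamma=\kk z$. This would give $zx_1=0$, which is false.
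\end{example}

\section*{Declaration on the use of AI tools}
This manuscript, including its proofs, was produced by an AI system. It has not been checked by a referee.

\end{document}
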